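\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

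\title[Small Cohen--Macaulay Modules on $T$-Varieties]{Complexity-One $T$-Varieties and Their Abelian Covers Have Small Cohen--Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hochster's small Cohen--Macaulay conjecture in characteristic zero for affine varieties of any dimension with a torus action of complexity one. The module may be chosen to be multigraded. Together with recent counterexamples of Anghel, this shows that the graded conjecture holds over $\CC$ in complexity $k$ if and only if $k\leq 1$. We also construct small Cohen--Macaulay modules for $T$-varieties of arbitrary complexity with a toric quotient, and for every abelian cover of a variety in either class. The cover need not be compatible with the torus action, and its branch divisor may be arbitrarily singular.
\end{abstract}
\maketitle

\section{Introduction}

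Let $\KK$ be an algebraically closed field of characteristic zero, and let $R$ be a finitely generated $\KK$-domain. When $R$ fails to be Cohen--Macaulay, one may look for a module that does better.

\begin{defn}
A \emph{small Cohen--Macaulay module} for $R$ is a nonzero finitely generated $R$-module $W$ such that $\operatorname{depth} W_\fp=\dim R_\fp$ for every prime $\fp$ of $R$.
\end{defn}

Hochster conjectured that every complete local domain has a finitely generated module of maximal depth, see \cite{topics}. In dimension at most two, the normalization is such a module. In characteristic zero the conjecture was recently disproved. Anghel \cite{anghel} found section rings of polarized surfaces with no graded small Cohen--Macaulay module, and a three-dimensional complete normal domain with no small Cohen--Macaulay module at all is constructed in \cite{openai}. See \cite{survey} for a survey. What remains is to determine which rings do have such modules.

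For multigraded rings there is a natural scale on which to ask this. Suppose that $R$ is graded by a lattice $M$. The \emph{complexity} of $R$ is $\dim R$ minus the rank of the group generated by the degrees that occur in $R$. This is the codimension of a general orbit of the corresponding torus action. In complexity zero the normalization of $R$ is a normal semigroup ring, and is therefore Cohen--Macaulay by a theorem of Hochster \cite{hochster}. The section ring of a polarized surface has complexity two. In complexity one, a normal ring can have depth two and arbitrarily large dimension (Example \ref{ex:segre}). Our first theorem settles this intermediate case.

\begin{thm}[Corollaries \ref{cor:one} and \ref{cor:sharp}]\label{main1}
Every finitely generated $M$-graded $\KK$-domain of complexity at most one has an $M$-graded small Cohen--Macaulay module. For $\KK=\CC$, the corresponding statement fails in every complexity $k\geq 2$.
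\end{thm}

\noindent The second sentence is a direct consequence of Anghel's theorem; our contribution is the first. It implies that a normal projective variety with a complexity-one torus action carries an arithmetically Cohen--Macaulay sheaf for every polarization (Corollary \ref{cor:acm}).

Our method applies to many more rings. By work of Altmann and Hausen \cite{pdiv}, a normal affine variety $X$ with a torus action is described by a polyhedral divisor on a quotient $Y$, whose dimension is the complexity. By an \emph{abelian cover} of $X$ we mean the normalization of $X$ in a finite abelian extension of $\KK(X)$.

\begin{thm}[Theorem \ref{thm:main}]\label{main2}
Let $X$ be the affine variety of a proper polyhedral divisor on $Y$, where $Y$ is a curve or a toric variety. Then every abelian cover of $X$ has a small Cohen--Macaulay module.
\end{thm}

When $Y$ is toric, the divisors appearing in the polyhedral divisor need not be invariant. For instance, they may form any arrangement of hyperplanes or hypersurfaces in $\PP^k$; compare the arrangement varieties of \cite{hhw}. The covers in Theorem \ref{main2} need not carry any torus action. Localizing and completing, we obtain Hochster's conjecture for all of their completed local rings.

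Roberts \cite{roberts} showed that in characteristic zero, abelian covers of a regular local ring are Cohen--Macaulay. This is already false for the cone over a smooth quadric surface (Example \ref{ex:quadric}). Theorem \ref{main2} shows that the existence of a small Cohen--Macaulay module nonetheless extends from a regular base to any toric or complexity-one base.

There are several earlier positive results for graded rings. In positive characteristic, three-dimensional graded domains over a perfect field have small Cohen--Macaulay modules by a theorem of Hartshorne and Peskine--Szpiro (see \cite{topics}), which was extended by Schoutens \cite{schoutens}. These arguments use the Frobenius map. Certain Segre products are studied in \cite{ma}, and existence criteria in terms of deficiency modules are given in \cite{st}. Liendo and S\"u\ss{} \cite{ls} study when a $T$-variety is itself Cohen--Macaulay.

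The proof has two ingredients. The first is a toric model for the space $\widetilde X\to Y$ attached to a polyhedral divisor. If all coefficients are lattice polyhedra, this morphism is locally pulled back from a flat toric morphism. The cone that we use is a variant of the one by which Ilten and Manon \cite{im} embed rational complexity-one $T$-varieties in toric varieties. Duality then reduces the problem to finding a sheaf with vanishing cohomology on a finite cover of $Y$. On a curve of genus $g$, a very general line bundle of degree $g-1$ suffices, as in the construction of Ulrich bundles on curves \cite{es}.

The second ingredient deals with divisors that are not invariant. Instead of adjoining a root of a Laurent polynomial, we adjoin roots of its terms, and represent the desired root by a matrix. Such matrices come from generalized Clifford algebras \cite{childs}. They were used to construct Ulrich modules on complete intersections in \cite{hub}, and Ulrich bundles on double covers of projective space in \cite{knp}. The point here is that they represent the entire integral closure.

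The paper is organized as follows. We collect background in \S\ref{sec:prelim}. In \S\ref{sec:criterion} we describe the toric model and prove a cohomological criterion for the existence of small Cohen--Macaulay modules. We construct matrix roots in \S\ref{sec:roots}, and sheaves satisfying the criterion in \S\ref{sec:sheaves}. The main theorems are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Cohen--Macaulay Modules}
Varieties are always integral. Let $V$ be a variety of dimension $n$, with dualizing complex $\omega_V^\bullet$ and canonical sheaf $\omega_V=\mathcal H^{-n}(\omega_V^\bullet)$. A nonzero coherent sheaf $\F$ on $V$ is \emph{maximal Cohen--Macaulay} if it is given by a small Cohen--Macaulay module on every nonempty affine open subset. By local duality, this is equivalent to $R\sHom(\F,\omega_V^\bullet)$ being concentrated in degree $-n$. We write
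\[
\F^\dagger=\sHom(\F,\omega_V).
\]

If $P\subset R$ is a Noether normalization, then by the Auslander--Buchsbaum formula, a nonzero finitely generated $R$-module is small Cohen--Macaulay exactly when it is projective over $P$.

\begin{lemma}\label{lemma:basic}
Let $R$ be a finitely generated $\KK$-domain.
\begin{enumerate}
\item If $R\subset R'$ is a finite extension of domains, then an $R'$-module is small Cohen--Macaulay over $R'$ if and only if it is so over $R$.
\item Suppose that $R$ is $M$-graded and has a small Cohen--Macaulay module graded by a larger lattice $M'\supset M$. Then it has one graded by $M$.
\item Let $\KK'\supset\KK$ be an algebraically closed field. If $R\otimes\KK'$ has a (graded) small Cohen--Macaulay module, then so does $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a Noether normalization $P\subset R$. It is also one for $R'$, which gives (1). In (2), the module is a direct sum of $R$-submodules indexed by the cosets of $M$ in $M'$. Any nonzero summand is projective over $P$, and becomes $M$-graded after a shift.

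For (3), let $W'$ be such a module. A finite (homogeneous) presentation of $W'$ is defined over $R\otimes B$ for some finitely generated $\KK$-subalgebra $B\subset\KK'$. Let $W_B$ be its cokernel. After enlarging $B$, the module $W_B$ is projective of positive rank over $P\otimes B$ \cite[8.5.5]{ega}. Its fiber at any $\KK$-point of $\spec B$ is the desired module.
\end{proof}

\subsection{$T$-Varieties}
Let $T$ be a torus with character lattice $M$ of rank $d$, and let $N$ be the dual lattice. A \emph{$T$-variety} is a normal variety with an effective action of $T$. We recall the description of affine $T$-varieties from \cite{pdiv}.

Fix a pointed polyhedral cone $\sigma\subset N_\QQ$, and a normal variety $Y$ which is \emph{semiprojective}, that is, projective over an affine variety. We consider polyhedral divisors
\[
\D=\sum_{i=1}^m\Delta_i\otimes D_i,
\]
where the $D_i$ are effective Cartier divisors on $Y$, not necessarily prime, and the $\Delta_i\subset N_\QQ$ are polyhedra with recession cone $\sigma$. For $u\in\sigma^\vee$, set
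\[
\Delta_i(u)=\min_{v\in\Delta_i}\langle v,u\rangle,\qquad \D(u)=\sum_i\Delta_i(u)D_i.
\]
We call $\D$ \emph{proper} if $\D(u)$ is semiample for all $u\in\sigma^\vee$ and big for all $u\in\intr\sigma^\vee$. Here a divisor is big if sections of some multiple define a map which is birational onto its image. Put
\[
\widetilde X(\D)=\spec_Y\bigoplus_{u\in\sigma^\vee\cap M}\CO_Y(\lfloor\D(u)\rfloor)\chi^u,
\qquad
A(\D)=\bigoplus_{u\in\sigma^\vee\cap M}H^0(Y,\CO_Y(\lfloor\D(u)\rfloor))\chi^u.
\]

\begin{thm}[{\cite[Theorems 3.1 and 3.4]{pdiv}}]\label{thm:ah}
If $\D$ is proper, then $X(\D)=\spec A(\D)$ is an affine $T$-variety of dimension $\dim Y+d$, and the natural morphism $\widetilde X(\D)\to X(\D)$ is proper and birational. Every affine $T$-variety is of this form.
\end{thm}

In particular, $A(\D)$ is a graded subalgebra of $\KK(Y)[M]$ with the same field of fractions.

\begin{ex}\label{ex:segre}
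Choose distinct points $P_1,\ldots,P_5\in\PP^1$, and consider the divisor
\[
D=\tfrac23(P_1+P_2+P_3)+\tfrac13P_4-2P_5
\]
of degree $1/3$. Let $\sigma^\vee=\QQ_{\geq0}^d$ with $d\geq 2$, and $\D(u)=|u|\cdot D$, where $|u|=u_1+\dots+u_d$. Then $A(\D)$ is the Segre product of the section ring of $D$ with a polynomial ring in $d$ variables. It has complexity one and dimension $d+1$. By the K\"unneth formula, the second local cohomology of $A(\D)$ at the vertex contains
\[
H^1(\PP^1,\CO(\lfloor D\rfloor))\otimes\KK^d.
\]
This is nonzero since $\deg\lfloor D\rfloor=-2$. Thus $A(\D)$ has depth two.
\end{ex}

\begin{ex}\label{ex:quadric}
Let $R$ be the section ring of $\CO(1,1)$ on $\PP^1\times\PP^1$. The double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(6,2)$ gives the abelian cover
\[
S=R\oplus\bigoplus_{j}H^0(\PP^1\times\PP^1,\CO(j-3,j-1))
\]
of $R$. Since $H^1(\CO(-2,0))\neq0$, the ring $S$ is not Cohen--Macaulay.
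\end{ex}

\section{A Cohomological Criterion}\label{sec:criterion}
In this section, $Z$ is a normal semiprojective variety of dimension $k$, and
\[
\D=\sum_{i=1}^m\Delta_i\otimes E_i
\]
is a proper polyhedral divisor on $Z$ \emph{all of whose vertices lie in $N$}. Thus $\D(u)$ is a Cartier divisor for every $u\in\sigma^\vee\cap M$. We write $\widetilde X=\widetilde X(\D)$ and $X=X(\D)$, with morphisms
\[
Z\xleftarrow{\ \pi\ }\widetilde X\xrightarrow{\ r\ }X.
\]

\subsection{The Toric Model}
\begin{prop}\label{prop:model}
The morphism $\pi$ is flat with Cohen--Macaulay fibers of pure dimension $d$. Its relative dualizing sheaf $\omega_\pi$ is isomorphic to the ideal
\[
\I=\bigoplus_{u\in\intr\sigma^\vee\cap M}\CO_Z(\D(u))\chi^u.
\]
\end{prop}
\begin{proof}
Since the functions $\Delta_i(u)$ are concave and piecewise linear, the set
\[
Q=\{(u,v)\in M_\QQ\times\QQ^m\ |\ u\in\sigma^\vee,\ v_i\geq-\Delta_i(u)\text{ for all }i\}
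\]
is a full-dimensional polyhedral cone; compare \cite[\S2.2]{im}. Let $B$ be the algebra spanned by the monomials $z^v\chi^u$ for the lattice points $(u,v)\in Q$. The numbers $\Delta_i(u)$ are integers for $u\in\sigma^\vee\cap M$, so $B$ is a free $\KK[z_1,\ldots,z_m]$-module with basis
\[
e_u=z_1^{-\Delta_1(u)}\cdots z_m^{-\Delta_m(u)}\chi^u,\qquad u\in\sigma^\vee\cap M.
\]
The ring $B$ is Cohen--Macaulay \cite{hochster}. Hence $\pi_0:\spec B\to\Aff^m$ is flat with Cohen--Macaulay fibers of pure dimension $d$.

Let $I\subset B$ be the $\KK[z]$-span of the $e_u$ with $u\in\intr\sigma^\vee$, and fix an invariant volume form $\eta$ on $T$. The monomials of the interior lattice points of $Q$ span the ideal $z_1\cdots z_mI$. By the description of the canonical module of a toric variety \cite[\S8.2]{cls},
\[
\omega_B=I\cdot dz_1\wedge\dots\wedge dz_m\wedge\eta,
\]
and therefore $\omega_{\pi_0}=I\cdot\eta$.

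Now let $U\subset Z$ be an open set on which $E_i=\dv(s_i)$ for regular functions $s_i$. These functions define a morphism $U\to\Aff^m$, and
\[
\pi^{-1}(U)=U\times_{\Aff^m}\spec B.
\]
This proves the first claim. The relative dualizing sheaf of a flat morphism with Cohen--Macaulay fibers commutes with base change \cite[Theorem 3.6.1]{conrad}. So over $U$ we get an isomorphism $\omega_\pi\cong\CO_U\otimes_{\KK[z]}I=\I$. On the dense open subset $(U\setminus\bigcup E_i)\times T$, where $\pi$ is the projection, it sends $\eta$ to $1$. As $\widetilde X$ is integral and $\I$ is torsion-free, these local isomorphisms glue.
\end{proof}

\subsection{Modules of Sections}
The following argument is of the same kind as Kempf's criterion for rational singularities.

\begin{thm}\label{thm:criterion}
Let $\E$ be a maximal Cohen--Macaulay sheaf on $Z$ such that for all $j>0$,
\begin{enumerate}
\item $H^j(Z,\E(\D(u)))=0$ for all $u\in\sigma^\vee\cap M$;
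\item $H^j(Z,\E^\dagger(\D(u)))=0$ for all $u\in\intr\sigma^\vee\cap M$.
\end{enumerate}
Then
\[
W=\bigoplus_{u\in\sigma^\vee\cap M}H^0(Z,\E(\D(u)))\chi^u
\]
is an $M$-graded small Cohen--Macaulay module for $A(\D)$.
\end{thm}
\begin{proof}
The morphism $\pi$ and the variety $X$ are affine. So (1) says that $Rr_*\pi^*\E$ is concentrated in degree zero, where it is the sheaf $\mathcal W$ associated to $W$. Since $r$ is proper, $W$ is finitely generated. Since $r$ is birational and $\pi^*\E$ has full support, $W\neq0$.

By Proposition \ref{prop:model}, we have $\pi^!(-)\cong\pi^*(-)\otimes^L\I[d]$, and $\I$ is flat over $Z$. Therefore
\[
R\sHom(\pi^*\E,\omega_{\widetilde X}^\bullet)
\cong\pi^!R\sHom(\E,\omega_Z^\bullet)
\cong\pi^!(\E^\dagger[k])
\cong(\pi^*\E^\dagger\otimes\I)[k+d].
\]
Grothendieck duality for $r$ now gives
\[
R\sHom(\mathcal W,\omega_X^\bullet)\cong Rr_*(\pi^*\E^\dagger\otimes\I)[k+d].
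\]
For $j>0$, hypothesis (2) shows that
\[
H^j(\widetilde X,\pi^*\E^\dagger\otimes\I)=\bigoplus_{u\in\intr\sigma^\vee\cap M}H^j(Z,\E^\dagger(\D(u)))=0.
\]
Hence $R\sHom(\mathcal W,\omega_X^\bullet)$ is concentrated in degree $-(k+d)=-\dim X$.
\end{proof}

\begin{ex}
We return to Example \ref{ex:segre}. There is a cyclic triple cover $q:Z\to\PP^1$ branched exactly at $P_1,\ldots,P_4$. The curve $Z$ has genus two, and $q^*D$ is an integral divisor of degree one. A general line bundle $\E$ of degree one satisfies the hypotheses of Theorem \ref{thm:criterion} for $q^*\D$. We obtain a small Cohen--Macaulay module of rank three over $A(\D)$, whose piece of degree $u$ has dimension $|u|$.
\end{ex}

\section{Matrix Roots}\label{sec:roots}
\subsection{Clifford Matrices}
The next lemma is classical, see \cite{childs}. We include the short proof.

\begin{lemma}\label{lemma:clifford}
For all $n,\ell\geq1$ there are square matrices $\gamma_1,\ldots,\gamma_\ell$ over $\KK$ such that
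\[
(x_1\gamma_1+\dots+x_\ell\gamma_\ell)^n=(x_1^n+\dots+x_\ell^n)\cdot1
\]
for commuting variables $x_1,\ldots,x_\ell$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity. There are $n\times n$ matrices $\alpha,\beta$ with $\alpha^n=\beta^n=1$ and $\beta\alpha=\zeta\alpha\beta$, namely a cyclic shift and a diagonal matrix. Put
\[
\gamma_j=\alpha^{\otimes(j-1)}\otimes\beta\otimes1^{\otimes(\ell-j)}.
\]
Then $\gamma_j^n=1$, and $\gamma_i\gamma_j=\zeta\gamma_j\gamma_i$ for $i<j$. Whenever $ab=\zeta ba$ we have $(a+b)^n=a^n+b^n$, because the intermediate Gaussian binomial coefficients vanish at $\zeta$. Apply this with $a=x_1\gamma_1$ and $b=\sum_{j>1}x_j\gamma_j$, and induct.
\end{proof}

\subsection{Integral Closures}
Let $F$ be a field containing $\KK$. The ring $F[M]$ is factorial, and its units are the nonzero homogeneous elements. We denote its field of fractions by $F(M)$.

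Fix $n\geq1$, and let $f_1,\ldots,f_t\in F[M]$ be nonzero non-units such that
\begin{enumerate}
\item[(a)] the product $f_1\cdots f_t$ is squarefree;
\item[(b)] each $f_i$ is of the form $\sum_jb_{ij}^n$, where $b_{i1},b_{i2},\ldots$ are nonzero homogeneous elements of distinct degrees.
\end{enumerate}
By (a) and Kummer theory, the algebra
\[
L=F(M)[y_1,\ldots,y_t]/(y_1^n-f_1,\ldots,y_t^n-f_t)
\]
is a field.

\begin{prop}\label{prop:matrix}
There are an integer $\rho\geq 1$ and an $F(M)$-algebra homomorphism $\Phi:L\to\Mat_\rho(F(M))$ with the following property. If $R\subset F[M]$ is any finitely generated normal graded $\KK$-subalgebra with field of fractions $F(M)$, and $S$ is its integral closure in $L$, then
\[
\Phi(S)\subset\Mat_\rho(R).
\]
\end{prop}
\begin{proof}
For each $i$, choose matrices $\gamma_{ij}$ as in Lemma \ref{lemma:clifford}, and let them act on the $i$th factor of a tensor product of $t$ vector spaces. The matrices $\Gamma_i=\sum_jb_{ij}\gamma_{ij}$ commute with one another and satisfy $\Gamma_i^n=f_i$. We define $\Phi$ by $y_i\mapsto\Gamma_i$.

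The ring $S$ is stable under the Galois group $\mu_n^t$. It is thus additively generated by elements $cy^e\in S$ with $c\in F(M)^*$ and $0\leq e_i<n$. Fix such an element. Since $R$ is normal, $c^nf_1^{e_1}\cdots f_t^{e_t}$ lies in $R$. Each entry of $\Phi(cy^e)$ is a $\KK$-linear combination of elements $cb$, where $b$ is a product containing exactly $e_i$ factors from among $b_{i1},b_{i2},\ldots$ for each $i$. It suffices to show that $\nu(cb)\geq0$ for the valuation $\nu$ of every height one prime $\fp$ of $R$. We know that
\begin{equation}\label{eqn:val}
\nu(c)+\frac1n\sum_ie_i\nu(f_i)\geq0.
\end{equation}
Note also that $F[M]$ is the localization of $R$ at its nonzero homogeneous elements. Indeed, if a homogeneous element of $F[M]$ is a quotient of two elements of $R$, it is also a quotient of two of their homogeneous components.

Suppose first that $\fp$ contains a nonzero homogeneous element. The homogeneous elements of $\fp$ generate a nonzero prime ideal, which must equal $\fp$. Thus $\fp$ and its symbolic powers are homogeneous. It follows that the value of $\nu$ on an element of $F[M]$ is the minimum of its values on the homogeneous components. By (b), we get $\nu(b_{ij})\geq\nu(f_i)/n$ for all $i,j$. Now \eqref{eqn:val} gives $\nu(cb)\geq0$.

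Suppose instead that $\fp$ contains no nonzero homogeneous element. Then $R_\fp$ is the localization of $F[M]$ at a height one prime, and $\nu(b)=0$. By (a), at most one of the integers $\nu(f_i)$ is nonzero, and that one equals $1$. Since $e_i<n$, the inequality \eqref{eqn:val} gives $\nu(c)>-1$. Hence $\nu(cb)=\nu(c)\geq0$.
\end{proof}

\begin{ex}
In Example \ref{ex:quadric}, write the equation of the branch curve on the torus as $f=\sum c_{ab}s^at^b$. Adjoining $\sqrt s$ and $\sqrt t$ replaces $R$ by the section ring $R'$ of $\CO(2,2)$, which is again toric. The matrix
\[
\sum\sqrt{c_{ab}}\,s^{a/2}t^{b/2}\gamma_{ab}
\]
is a square root of $f$. By Proposition \ref{prop:matrix}, it makes a free $R'$-module into a module over $S$. This is a small Cohen--Macaulay module for $S$.
\end{ex}

\section{Sheaves on Covers of the Quotient}\label{sec:sheaves}
To apply Theorem \ref{thm:criterion}, we must clear the denominators of a polyhedral divisor by passing to a finite cover of $Y$. The structure sheaf of this cover will usually have too much cohomology. The following proposition supplies a replacement.

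\begin{prop}\label{prop:cover}
Assume that $\KK$ is uncountable. Let $Y$ be a smooth curve or a smooth semiprojective toric variety. Fix effective divisors $D_1,\ldots,D_m$ on $Y$, functions $g_1,\ldots,g_s\in\KK(Y)^*$, and an integer $\kappa\geq1$. Then there are a normal variety $Z$, a finite surjective morphism $q:Z\to Y$, and a maximal Cohen--Macaulay sheaf $\E$ on $Z$ with the following properties.
\begin{enumerate}
\item Each $g_i$ is a $\kappa$th power in $\KK(Z)$.
\item There are effective Cartier divisors $E_i$ with $q^*D_i=\kappa E_i$.
\item Let $D=\sum a_iD_i$ and $E=\sum a_iE_i$ for $a\in\ZZ^m$. If $D$ is semiample, then $\E(E)$ has no higher cohomology. If $D$ is semiample and big, then $\E^\dagger(E)$ has no higher cohomology.
\end{enumerate}
\end{prop}

\subsection{Curves}
\begin{proof}[Proof of Proposition \ref{prop:cover} for curves]
For each point in the support of some $D_i$, choose a rational function vanishing there to order one. Adjoin to $\KK(Y)$ the $\kappa$th roots of these functions and of the $g_i$, and let $Z$ be the normalization of $Y$ in the resulting field. All ramification indices over the chosen points are divisible by $\kappa$, so (1) and (2) hold. If $Y$ is affine then so is $Z$, and we take $\E=\CO_Z$.

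Otherwise $Z$ is a smooth projective curve, say of genus $g$. Let $E$ be a divisor of nonnegative degree, and choose an effective divisor $E_0$ of the same degree. A general line bundle of degree $g-1$ has no cohomology. So for general $\E\in\operatorname{Pic}^{g-1}(Z)$ we have $H^1(\E(E-E_0))=0$, and hence $H^1(\E(E))=0$. The map $\E\mapsto\E^\dagger$ is an automorphism of $\operatorname{Pic}^{g-1}(Z)$, so a general $\E$ also satisfies $H^1(\E^\dagger(E))=0$.

The divisors $E$ in (3) have nonnegative degree, and there are countably many of them. Since $\KK$ is uncountable, a single $\E$ works for all of them.
\end{proof}

\subsection{Toric Varieties}
\begin{proof}[Proof of Proposition \ref{prop:cover} for toric varieties]
Let $\Lambda$ be the character lattice of $Y$. Write $D_i=B_i+\dv(h_i)$, where $B_i$ is an invariant divisor. Choose pairwise non-associate irreducible elements $f_1,\ldots,f_t\in\KK[\Lambda]$ such that each $g_i$ and each $h_i$ is the product of a unit of $\KK[\Lambda]$ with integer powers of these elements.

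Let $Y'$ be the toric variety with the same fan as $Y$ and character lattice $\Lambda'=\frac1\kappa\Lambda$. It is isomorphic to $Y$, and comes with a finite surjective morphism $p:Y'\to Y$. Each $B_i$ is locally the divisor of a character, so $p^*B_i=\kappa B_i'$ for invariant Cartier divisors $B_i'$.

Every term of $f_i$ is the $\kappa$th power of a term in $\KK[\Lambda']$. The product $f_1\cdots f_t$ remains squarefree in $\KK[\Lambda']$, since this ring is \'etale over $\KK[\Lambda]$. So Proposition \ref{prop:matrix} applies with $F=\KK$ and $n=\kappa$. Let $\tau:Z\to Y'$ be the normalization of $Y'$ in the field
\[
L=\KK(Y')(f_1^{1/\kappa},\ldots,f_t^{1/\kappa}),
\]
and let $q=p\circ\tau$. All the $g_i$ and $h_i$ are $\kappa$th powers in $L$. This gives (1), and it gives (2) with
\[
E_i=\tau^*B_i'+\dv(h_i^{1/\kappa}).
\]
The Cartier divisor $E_i$ is effective because $\kappa E_i=q^*D_i$ is effective and $Z$ is normal.

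Applying Proposition \ref{prop:matrix} to each invariant affine chart of $Y'$, we see that $\Phi$ restricts to a homomorphism of $\CO_{Y'}$-algebras
\[
\tau_*\CO_Z\to\Mat_\rho(\CO_{Y'}).
\]
Hence there is a coherent sheaf $\E$ on $Z$ with $\tau_*\E=\CO_{Y'}^{\oplus\rho}$. It is maximal Cohen--Macaulay by Lemma \ref{lemma:basic}(1). Duality for the finite morphism $\tau$ gives $\tau_*\E^\dagger\cong\omega_{Y'}^{\oplus\rho}$.

Finally, let $D$ and $E$ be as in (3), and set $B'=\sum a_iB_i'$. Then $E$ is linearly equivalent to $\tau^*B'$, so the projection formula gives
\[
\tau_*(\E(E))\cong\CO_{Y'}(B')^{\oplus\rho},\qquad
\tau_*(\E^\dagger(E))\cong\omega_{Y'}(B')^{\oplus\rho}.
\]
The divisor $\kappa B'$ is linearly equivalent to $p^*D$. If $D$ is semiample, then so is $B'$. The fan of $Y'$ has convex support, so the first sheaf has no higher cohomology by Demazure vanishing \cite[Theorem 9.2.3]{cls}. If $D$ is also big, then $B'$ is nef and big over the affine variety $\spec H^0(Y',\CO_{Y'})$. The second sheaf then has no higher cohomology by relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{kmm}.
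\end{proof}

\section{Small Cohen--Macaulay Modules}\label{sec:main}
\subsection{Existence}
\begin{thm}\label{thm:main}
Let $\D$ be a proper polyhedral divisor on a normal semiprojective variety $Y$ which is a curve or a toric variety, and let $R=A(\D)$.
\begin{enumerate}
\item The ring $R$ has an $M$-graded small Cohen--Macaulay module.
\item The integral closure $S$ of $R$ in any finite abelian extension of its field of fractions has a small Cohen--Macaulay module.
\end{enumerate}
\end{thm}
\begin{proof}
The hypotheses are preserved by extension to a larger algebraically closed field. By Lemma \ref{lemma:basic}(3), we may therefore assume that $\KK$ is uncountable. If $Y$ is toric, we pull $\D$ back to a projective toric resolution of singularities. The pullback is proper and defines the same ring, so we may assume that $Y$ is smooth. Write $\D=\sum\Delta_i\otimes D_i$.

Let $n$ be the exponent of the Galois group of the given extension. By Kummer theory, the extension is generated by $n$th roots of finitely many elements of $\KK(Y)(M)$. We factor these elements in $\KK(Y)[M]$. Each is the product of a unit $g\chi^u$ with integer powers of $f_1,\ldots,f_t$, where the $f_i$ are pairwise non-associate irreducible elements. Let $g_1,\ldots,g_s\in\KK(Y)^*$ be the coefficients of these units together with all nonzero coefficients of the $f_i$.

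Put $M'=\frac1nM$. Choose a multiple $\kappa$ of $n$ such that all vertices of the $\kappa\Delta_i$ lie in the lattice dual to $M'$. Let $q:Z\to Y$, $E_i$, and $\E$ be as in Proposition \ref{prop:cover}. We consider the polyhedral divisor
\[
\D'=\sum_i(\kappa\Delta_i)\otimes E_i
\]
on $Z$, with respect to the lattice $M'$. Since $\D'(u)=q^*\D(u)$, it is proper. For $u\in\sigma^\vee\cap M'$, apply Proposition \ref{prop:cover}(3) with $a_i=\kappa\Delta_i(u)$, so that $D=\kappa\D(u)$ and $E=\D'(u)$. This verifies both hypotheses of Theorem \ref{thm:criterion}. Hence $R'=A(\D')$ has an $M'$-graded small Cohen--Macaulay module $W$.

We claim that $R'$ is finite over $R$. It is finitely generated, so it is enough to show that its homogeneous elements are integral over $R$. After taking a power, such an element has the form $\varphi\chi^u$ with $u\in M$ and $\dv(\varphi)+q^*\D(u)\geq0$. Let $x^e+c_1x^{e-1}+\dots+c_e$ be the minimal polynomial of $\varphi$ over $\KK(Y)$. At a prime divisor of $Y$, the lower bound for the order of $\varphi$ holds for every extension of the valuation to $\KK(Z)$, and hence for every conjugate of $\varphi$. So $\dv(c_j)+\D(ju)\geq0$ whenever $c_j\neq0$. Thus $c_j\chi^{ju}\in R$ for all $j$, which proves the claim. Part (1) now follows from Lemma \ref{lemma:basic}(1) and (2).

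For part (2), we view the $f_i$ as elements of $\KK(Z)[M']$. They are non-units, and by the choice of $Z$ and $M'$, each of their homogeneous components is the $n$th power of a homogeneous element. Their product is squarefree, since $\KK(Z)[M']$ is \'etale over $\KK(Y)[M]$. Let $S'$ be the integral closure of $R'$ in
\[
L=\KK(Z)(M')(f_1^{1/n},\ldots,f_t^{1/n}).
\]
Proposition \ref{prop:matrix} gives an $R'$-algebra homomorphism $S'\to\Mat_\rho(R')$. This makes $W^{\oplus\rho}$ an $S'$-module, which is small Cohen--Macaulay by Lemma \ref{lemma:basic}(1).

The field $L$ contains $n$th roots of the $f_i$ and of the units $g\chi^u$ above, so it contains a copy of the given abelian extension. Thus $S\subset S'$ is a finite extension, and $W^{\oplus\rho}$ is a small Cohen--Macaulay module for $S$.
\end{proof}

\begin{rem}
Depth and dimension are unchanged by completion. So if $\fp$ is any prime of $S$, the completion of $(W^{\oplus\rho})_\fp$ is a finitely generated module of maximal depth over the complete normal domain $\widehat{S_\fp}$. This is Hochster's conjecture for these rings in its original form.
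\end{rem}

\subsection{Complexity One}
\begin{cor}\label{cor:one}
Every finitely generated $M$-graded $\KK$-domain $R$ of complexity at most one has an $M$-graded small Cohen--Macaulay module.
\end{cor}
\begin{proof}
We may assume that the degrees occurring in $R$ generate $M$. The torus action lifts to the normalization of $R$, which is finite over $R$. By Theorem \ref{thm:ah}, the normalization equals $A(\D)$ for a proper polyhedral divisor on a curve or a point. Now apply Theorem \ref{thm:main}(1) and Lemma \ref{lemma:basic}(1).
\end{proof}

\begin{cor}\label{cor:sharp}
Let $k\geq0$. Every finitely generated lattice-graded $\CC$-domain of complexity $k$ has a graded small Cohen--Macaulay module if and only if $k\leq1$.
\end{cor}
\begin{proof}
One implication is Corollary \ref{cor:one}. For the other, we use Anghel's theorem that there is a polarized smooth complex projective surface whose section ring $R$ has no graded small Cohen--Macaulay module \cite{anghel,survey}. For $k\geq2$, give $R[x_1,\ldots,x_{k-2}]$ the $\ZZ$-grading with $\deg x_i=1$. This ring has complexity $k$. If it had a graded small Cohen--Macaulay module, reduction modulo the $x_i$ would give one for $R$.
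\end{proof}

\subsection{Projective $T$-Varieties}
\begin{cor}\label{cor:acm}
Let $X$ be a projective $T$-variety of complexity at most one, and $\mcL$ any ample line bundle. There is a maximal Cohen--Macaulay sheaf $\F$ on $X$ such that
\[
H^i(X,\F\otimes\mcL^{\otimes j})=0\qquad\text{for all }0<i<\dim X\text{ and }j\in\ZZ.
\]
If $X$ is smooth, then $\F$ is a vector bundle.
\end{cor}
\begin{proof}
Since $X$ is normal, $\mcL$ admits a $T$-linearization. The section ring $R$ of $\mcL$ is then graded by $M\times\ZZ$, and has complexity at most one. Let $\fm$ be its irrelevant ideal, and let $W$ be a graded module as in Corollary \ref{cor:one}. The complement of the vertex in $\spec R$ is a $\KK^*$-torsor over $X$, so $W$ descends to a maximal Cohen--Macaulay sheaf $\F$ on $X$. For $i>0$ we have
\[
\bigoplus_jH^i(X,\F\otimes\mcL^{\otimes j})\cong H^{i+1}_\fm(W),
\]
and this vanishes for $i<\dim X$. On a smooth variety, maximal Cohen--Macaulay sheaves are locally free.
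\end{proof}

\end{document}
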